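\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\W{\mathcal W}
\def\E{\mathcal E}
\def\dbl{d_{\mathrm{BL}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Lifetime of ground states and local minimizers\\ for aggregation-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the interaction potential is bounded, the aggregation equation with linear diffusion has no stationary state in $\R^d$, however small the temperature $\eps$ is. We determine how long the equilibria of the zero-temperature problem nevertheless survive. We attach to each measure an explicit number $H$, its depth, and prove that isolated local minimizers of the interaction energy have lifetime $e^{(H+o(1))/\eps}$. The potential may be repulsive-attractive, with a Lipschitz or Newtonian singularity, and neither convexity nor a spectral gap is assumed. For arbitrary data in dimension $d\ge2$, only states of depth at least $\lambda$ are seen on the time scale $e^{\lambda/\eps}$. For potentials obeying a maximum principle, which include attractive and quasi-Morse potentials, we obtain a sharp transition. If $-\Lambda/2$ is the minimal interaction energy, ground states persist until time $e^{\Lambda/\eps}$ and every solution is close to the heat kernel afterwards. In dimension one the exponent is $2\Lambda$.
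\end{abstract}
\maketitle

\section{Introduction}

Let $W$ be an even \emph{interaction potential} on $\R^d$ that vanishes at infinity, and let $\eps>0$ be a \emph{temperature}. The aggregation-diffusion, or McKean--Vlasov, equation
\begin{equation}\label{flow}
\partial_t\rho=\nabla\cdot\big((\nabla W*\rho)\rho\big)+\eps\Delta\rho,\qquad t>0,
\end{equation}
evolves a probability density $\rho$ and dissipates the \emph{free energy}
\begin{equation}\label{energy}
E_\eps(\rho)=\W(\rho)+\eps\E(\rho)=\frac12\iint W(x-y)\,d\rho(x)\,d\rho(y)+\eps\int\rho\log\rho\,dx .
\end{equation}
At zero temperature, potentials that are not $H$-stable have compactly supported ground states \cite{CCP,SST}, and often many local minimizers as well \cite{BCLR,FR}. Carrillo, Delgadino and Patacchini \cite[Theorem 3.1]{CDP} showed that $E_\eps$ has no local minimizer for any $\eps>0$, and no critical point if $W$ is Lipschitz. They conjectured that this is a cause of the metastability seen in simulations, in which the zero-temperature states persist for a very long time. Carrillo, Craig and Yao \cite[Section 3.2.2]{CCY} asked for an explanation of the same phenomenon for attractive potentials, where a droplet forms quickly and then spreads very slowly. In this paper we find the time scale on which these states are lost.

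For fixed $\eps$, solutions converge to the heat kernel under suitable decay conditions on $W$ \cite{CCS,CGYZ}, but these results do not locate the onset of spreading. Exponentially slow exchange of mass between point clusters was derived formally by Evers and Kolokolnikov \cite{EK} and by Gerber, Gvalani, Hairer, Pavliotis and Schlichting \cite{GGHPS}; see also \cite{GPY}. The closest rigorous work on the question in \cite{CCY} is that of Adams, Engel and Gvalani \cite{AEG}. They treat the system of $N$ particles for a class of smooth attractive potentials and bound the rate of leakage from a droplet from above. Kramers laws are also known for self-stabilizing diffusions \cite{HIP,AT}. These concern the exit of one particle while the law stays near a Dirac mass, whereas here it is the law itself that breaks down.

Our results are stated in terms of the \emph{depth} $H(\mu)$ of a measure $\mu$. It is the least height that a particle starting in $\supp\mu$ must climb, in the potential $W*\mu$, to reach either a lower point or infinity. In dimension one the escape to infinity has an additional cost; see Definition \ref{def:depth}. For a fixed potential, this is the notion of depth familiar from the theory of small random perturbations and of annealing \cite{FW,Hajek}.

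The first main result (Theorem \ref{thm:lifetime}) is an Arrhenius law for \eqref{flow}. If $\mu$ is a local minimizer of $\W$ that is isolated up to symmetries, in the sense of Definition \ref{def:stable}, then solutions starting near $\mu$ stay near it for a time
\[
\exp\Big(\frac{H(\mu)+o(1)}{\eps}\Big).
\]
No structure is required of $\mu$. It may be a density, a measure on a surface or a sum of atoms, and the second variation of $\W$ at $\mu$ may be degenerate.

The second main result (Theorems \ref{thm:selection} and \ref{thm:evaporation}) concerns arbitrary data, for $d\ge2$ or under the maximum principle mentioned below. At most times of order $e^{\lambda/\eps}$, every concentrated part of the solution has depth at least $\lambda$. Once $\lambda$ exceeds the largest possible depth, the solution is close in $L^1$ to the heat kernel and remains so forever.

The third main result (Theorem \ref{thm:ground}) concerns ground states, which are not assumed to be unique. Set
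\begin{equation}\label{Lambda}
\Lambda=-2\inf_{\mathcal P(\R^d)}\W\ge0,\qquad
\gamma=\begin{cases}2&\text{if }d=1,\\ 1&\text{if }d\ge2.\end{cases}
\end{equation}
If $\Lambda>0$, the set of ground states always traps the solution up to time $e^{(\gamma\Lambda-o(1))/\eps}$. If $W$ satisfies a maximum principle, as all nonpositive potentials and the quasi-Morse potentials do, then evaporation is complete by time $e^{(\gamma\Lambda+o(1))/\eps}$. For attractive potentials this holds for all initial data (Corollary \ref{cor:attractive}), which answers the question of \cite{CCY} on the exponential scale. The factor $2$ in dimension one has a simple origin: the vapor next to the droplet has density $e^{-\Lambda/\eps}$, and by time $t$ it fills a length of order $\sqrt t$.

Linear theory does not apply directly, because the potential $W*\rho$ moves with the solution. The energy method for slow motion \cite{BK,OR} does not suffice either, because mass that has left a well can release more energy than it took to leave. Our main observation is that the outward flux across a thin band of regular values of $W*\mu$ is exponentially smaller than the dissipation, up to a term of Arrhenius size. Since the total dissipation is bounded, the released energy cannot drive further escape. We combine this with Poincar\'e inequalities along paths, in the spirit of \cite{HKS}. We determine exponents and do not address prefactors.

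Section 2 contains the hypotheses and preliminary estimates. Section 3 treats the selection by depth, Section 4 the local minimizers, Section 5 evaporation and Section 6 the ground states.

\section{Preliminaries}

\subsection{Hypotheses and measures}
Throughout, $W$ is even, belongs to the Sobolev space $W^{1,1}(\R^d)$, is smooth on $\R^d\setminus\{0\}$, and satisfies one of the following.
\begin{itemize}
\item[\bf(L)] $W$ is Lipschitz.
\item[\bf(N)] $d\ge2$, $W$ is bounded from below, $|\nabla W(x)|\le C(1+|x|^{1-d})$, and $\Delta W=-k\delta_0+g$ with $k>0$ and $g\in L^1+L^\infty$.
\end{itemize}
In both cases $W$ vanishes at infinity. We write $V_\rho=W*\rho$.

We denote by $\rho_\eps$, for small $\eps$, solutions of \eqref{flow} whose initial data are probability measures with uniformly bounded second moments. In case (N) the data also have uniformly bounded densities. These solutions are global, and smooth and positive for $t>0$. This follows from the usual fixed point argument for Duhamel's formula, as in \cite[Section 2]{CGYZ}, together with the following bound in case (N). Write $g=g_1+g_2$ with $\|g_1\|_1\le k/2$ and $g_2$ bounded. At a spatial maximum, $\partial_t\rho\le\rho\,\Delta V_\rho\le\rho(\|g_2\|_\infty-k\rho/2)$. Hence $\rho_\eps\le K$ for a constant $K$ independent of $\eps$ and $t$.

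A nonnegative measure of mass at most $1$ is \emph{admissible} if, in case (N), it has a density bounded by $K$. In case (L) there is no restriction. Weak-$*$ convergence is tested against $C_c(\R^d)$. Narrow convergence is metrized by
\[
\dbl(\rho,\nu)=\sup\Big\{\int\varphi\,d(\rho-\nu):\ |\varphi|\le1,\ \operatorname{Lip}\varphi\le1\Big\},
\]
and $\dist$ refers to this metric. We write $d_\infty$ for the $\infty$-Wasserstein distance.

\begin{lemma}\label{lem:potential}
For admissible $\rho$, the function $V_\rho$ vanishes at infinity, and $\|V_\rho\|_\infty$, $\|\nabla V_\rho\|_\infty$ and $\|\nabla V_\rho\|_2$ are bounded by a constant $L$. Moreover, the following hold for admissible measures.
\begin{itemize}
\item[(i)] The map $\rho\mapsto V_\rho$ is uniformly continuous from $\dbl$ to $L^\infty$. If $\rho_n\to\nu$ weakly-$*$, then $V_{\rho_n}\to V_\nu$ locally uniformly. If $\rho_n\to\nu$ narrowly, then $\nabla V_{\rho_n}\to\nabla V_\nu$ locally uniformly outside $\supp\nu$.
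\item[(ii)] For each $\eta>0$ there is $R$ such that $|V_\rho(x)|\ge\eta$ implies $\rho(B_R(x))\ge1/R$.
\item[(iii)] If probability measures $\rho_n$ converge weakly-$*$ to $\nu$ and $\theta=1-\nu(\R^d)$, then $\liminf\W(\rho_n)\ge\W(\nu)-\Lambda\theta^2/2$.
\end{itemize}
\end{lemma}
\begin{proof}
The uniform bounds follow from the hypotheses, and the $L^2$ bound follows from them and $\|\nabla V_\rho\|_1\le\|\nabla W\|_1$. For every $\eta>0$ there is a compactly supported Lipschitz kernel $W_\eta$ with $\|(W-W_\eta)*\rho\|_\infty\le\eta/2$ for all admissible $\rho$. This gives (ii) and the assertions about $V_\rho$.

For the gradients, cut $\nabla W$ off smoothly at a small radius $r$. The outer part is bounded and continuous. On a compact set disjoint from $\supp\nu$, the inner part contributes $o(1)$ in case (L) and $O(r)$ in case (N).

For (iii), write $\rho_n=\alpha_n+\beta_n$, where $\alpha_n$ is the restriction of $\rho_n$ to a slowly growing ball. Then $\alpha_n\to\nu$ narrowly and $\beta_n\to0$ weakly-$*$. By (i), $\W(\alpha_n)\to\W(\nu)$ and $\int V_{\beta_n}\,d\alpha_n\to0$. Finally, $\W(\beta_n)\ge-\Lambda\beta_n(\R^d)^2/2$ by homogeneity.
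\end{proof}

\subsection{Estimates along the flow}
For a smooth positive density $\rho$, set $f=\rho e^{V_\rho/\eps}$ and define the \emph{dissipation}
\begin{equation}\label{dissipation}
D_\eps(\rho)=\int|\eps\nabla\log\rho+\nabla V_\rho|^2\rho\,dx=4\eps^2\int e^{-V_\rho/\eps}\,|\nabla\sqrt f|^2\,dx .
\end{equation}
We abbreviate $D(t)=D_\eps(\rho_\eps(t))$ and $M_2(t)=\int|x|^2\,d\rho_\eps(t)$. For $0<s<t$ we have the standard relations
\begin{equation}\label{edi}
E_\eps(\rho_\eps(s))-E_\eps(\rho_\eps(t))=\int_s^tD,\qquad
\dbl(\rho_\eps(s),\rho_\eps(t))\le\int_s^t\sqrt D .
\end{equation}
The last integral also bounds $|\sqrt{M_2(t)}-\sqrt{M_2(s)}|$.

Since the drift is bounded by $L$, we have $\dbl(\rho_\eps(t),\rho_\eps(0))\le C\eps$ for $t\le\eps$. Rescaling space and time by $\eps$ turns \eqref{flow} into an equation with unit diffusion and bounded drift. Aronson's bound \cite{Aronson} then shows that its transition density over a time $s\in[\eps,2\eps]$ is at most $C\eps^{-d}e^{-c|x-y|^2/\eps^2}$. For such $s$ and all $t\ge0$,
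\begin{equation}\label{smoothing}
\|\rho_\eps(t+s)\|_\infty\le C\eps^{-d}\sup_y\rho_\eps(t)(B_1(y)),\qquad
\|\rho_\eps(t+s)\|_\infty\le C\eps^{-d/2}\|\rho_\eps(t)\|_2 .
\end{equation}
In particular,
\begin{equation}\label{start}
E_\eps(\rho_\eps(\eps))\le\W(\rho_\eps(0))+o(1)\quad\text{as }\eps\to0 .
\end{equation}

\begin{lemma}\label{lem:apriori}
For each $\lambda>0$ there is $C_\lambda$ such that, for $\eps\le t\le e^{\lambda/\eps}$ and every function $0\le u\le\rho_\eps(t)$,
\[
\int_\eps^tD\le C_\lambda,\qquad M_2(t)\le C_\lambda(1+t),\qquad
\eps\int u\log u\ge-\frac{d\lambda}2\int u-C_\lambda\eps .
\]
\end{lemma}
\begin{proof}
Integrate $u\log u\ge u\log q-q$, where $q$ is the centered Gaussian density of variance $a^2$. This gives
\begin{equation}\label{carleman}
\int u\log u\ge-d\log a\int u-\frac{M_2(t)}{2a^2}-C .
\end{equation}
The bound on the drift gives $M_2(t)\le C(1+t)^2$. With $a=1+t$ we obtain $E_\eps(\rho_\eps(t))\ge-C_\lambda$, and the first estimate follows from \eqref{edi} and \eqref{start}. Then $\sqrt{M_2(t)}\le C+\sqrt{C_\lambda t}$ by the Cauchy--Schwarz inequality. The last estimate is \eqref{carleman} with $a^2=e^{\lambda/\eps}$.
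\end{proof}

\subsection{Valleys and depth}
\begin{definition}[depth]\label{def:depth}
Let $\nu\ne0$ be admissible and $V=V_\nu$. For $x\in\supp\nu$ and $\lambda>0$, the \emph{$\lambda$-valley} $\Omega_\lambda(x)$ is the connected component of $\{V<V(x)+\lambda\}$ containing $x$. We say that $x$ \emph{escapes at level $\lambda$} if either
\begin{itemize}
\item[(a)] $\Omega_\lambda(x)$ contains a point $y$ with $V(y)<V(x)$, or
\item[(b)] $\Omega_\lambda(x)$ is unbounded and $\lambda>-\gamma V(x)$.
\end{itemize}
The \emph{depth} $H(\nu)$ is the infimum of the levels at which some point of $\supp\nu$ escapes. We write $H^*$ for the supremum of $H(\nu)$ over all admissible $\nu\neq0$.
\end{definition}

Since $|V_\nu|\le L$, the number $H^*$ is finite. If $\Omega_\lambda(x)$ is unbounded, then $V(x)+\lambda\ge0$. So the inequality in (b) affects the depth only when $d=1$.

Suppose that $\nu$ has compact support and $\lambda<H(\nu)$. Two $\lambda$-valleys that meet must coincide. Indeed, if $V(x)\le V(y)$, then $\Omega_\lambda(x)\subset\Omega_\lambda(y)$, and (a) forces $V(x)=V(y)$. Hence there are finitely many $\lambda$-valleys $\Omega_1,\dots,\Omega_n$. They are disjoint, they cover $\supp\nu$, and
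\begin{equation}\label{levels}
V=c_i:=\min_{\Omega_i}V\quad\text{on }\Omega_i\cap\supp\nu .
\end{equation}
They are bounded if $d\ge2$. If $d=1$ and $\Omega_i$ is unbounded, then $\lambda\le-2c_i$.

Some of our statements use the following maximum principle of Frostman type.
\begin{itemize}
\item[\bf(M)] If $\nu$ is admissible and $\sup V_\nu>0$, then the supremum is attained on $\supp\nu$.
\end{itemize}
It holds if $W\le0$. It also holds if $\Delta W\ge\kappa W$ on $\R^d\setminus\{0\}$ for some $\kappa>0$, because then $\Delta V_\nu\ge\kappa V_\nu$ outside $\supp\nu$.

\begin{lemma}\label{lem:Hstar}
If {\rm(M)} holds, then $H^*\le\gamma\Lambda$. In case {\rm(L)} with $d\ge2$ we always have $H^*\le\Lambda+\sup W$.
\end{lemma}
\begin{proof}
Since $\int V_\nu\,d\nu\ge-\Lambda\nu(\R^d)$, some $x\in\supp\nu$ has $V_\nu(x)\ge-\Lambda$. This point escapes at every level above $\gamma\Lambda+\sup V_\nu$. This proves the second claim, and the first when $V_\nu\le0$. If (M) holds and $\sup V_\nu>0$, then a maximum point in $\supp\nu$ escapes at every level, so $H(\nu)=0$.
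\end{proof}

\subsection{Inequalities of Poincar\'e type}
\begin{lemma}\label{lem:poincare}
Let $\rho$ be a smooth positive admissible density, $V=V_\rho$ and $f=\rho e^{V/\eps}$.
\begin{itemize}
\item[(i)] Let $O$ be a bounded connected open set, $A\subset O$ a compact set and $B\subset O$ a ball. Then, with $C=C(A,B,O)$,
\[
\rho(A)\le Ce^{-\min_AV/\eps}\Big(\eps^{-2}e^{\sup_OV/\eps}D_\eps(\rho)+\int_Bf\Big).
\]
\item[(ii)] Let $\Gamma$ be an open convex cone with any vertex, $B\subset\Gamma$ a ball, $M\ge0$ and $\lambda>0$. If $V\le M$ on $\Gamma$ and $D_\eps(\rho)\le e^{-\lambda/\eps}$, then for small $\eps$
\[
\int_Bf\le C\eps^{-4}e^{(M-\lambda/\gamma)/\eps}.
\]
The constants depend only on $\lambda$ and on the pair $(\Gamma,B)$ up to translation.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\phi=\sqrt f$. Poincar\'e's inequality on a finite chain of overlapping balls in $O$ gives $\int_A\phi^2\le C\int_O|\nabla\phi|^2+C\int_B\phi^2$. Together with \eqref{dissipation}, this is (i).

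For (ii), let $\Gamma_j$ be the part of $\Gamma$ within distance $2^j$ of the vertex. By Poincar\'e's inequality and scaling, the means of $\phi$ over $\Gamma_j$ and $\Gamma_{j+1}$ differ by at most $C2^{j(1-d/2)}\|\nabla\phi\|_{L^2(\Gamma)}$. Summing up to the scale $R=e^{\lambda/(\gamma\eps)}$, we find
\[
\int_B\phi^2\le C\omega(R)\int_\Gamma|\nabla\phi|^2+CR^{-d}\int_\Gamma\phi^2,
\]
where $\omega(R)=R$ if $d=1$ and $\omega(R)=\log^2R$ if $d\ge2$. The two integrals on the right are at most $\eps^{-2}e^{(M-\lambda)/\eps}$ and $e^{M/\eps}$, respectively.
\end{proof}

\subsection{Compactness of minimizing sequences}
A \emph{ground state} is an admissible probability measure with $\W=-\Lambda/2$. We denote the set of ground states by $\mathcal G$. The next lemma is the usual concentration-compactness argument \cite{Lions,SST}.

\begin{lemma}\label{lem:compact}
Let $\Lambda>0$, and let $\rho_n$ be admissible probability measures with $\W(\rho_n)\to-\Lambda/2$. After translations, a subsequence converges narrowly to a ground state.
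\end{lemma}
\begin{proof}
For large $n$ we have $\|V_{\rho_n}\|_\infty\ge\Lambda/2$. By Lemma \ref{lem:potential}(ii), translates of a subsequence converge weakly-$*$ to a measure of mass $1-\theta>0$. Lemma \ref{lem:potential}(iii) gives $(1-\theta)^2+\theta^2\ge1$. Hence $\theta=0$.
\end{proof}

\section{Selection of states by their depth}

\begin{theorem}[selection by depth]\label{thm:selection}
Suppose that $d\ge2$ or that {\rm(M)} holds, and let $\lambda>0$. There are sets $I_\eps\subset[0,e^{\lambda/\eps}]$ with $|I_\eps|e^{-\lambda/\eps}\to1$ that have the following property. If $t_\eps\in I_\eps$, then every nonzero weak-$*$ limit point, as $\eps\to0$, of translates of $\rho_\eps(t_\eps)$ has depth at least $\lambda$.
\end{theorem}

The theorem rests on a statement in which time plays no role.

\begin{proposition}\label{prop:static}
Let $\eps_n\to0$, and let $\rho_n$ be smooth positive admissible probability densities with $D_{\eps_n}(\rho_n)\le e^{-\lambda/\eps_n}$ and $\rho_n\to\nu\ne0$ weakly-$*$. Suppose that $\nu$ is a probability measure, or that $d\ge2$, or that {\rm(M)} holds. Then $H(\nu)\ge\lambda$.
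\end{proposition}
\begin{proof}
Write $V=V_\nu$, $V_n=V_{\rho_n}$ and $f_n=\rho_ne^{V_n/\eps_n}$. Fix $x\in\supp\nu$ and $0<\lambda'<\lambda$, and set $c=V(x)$ and $\Omega=\Omega_{\lambda'}(x)$. We show that $x$ does not escape at level $\lambda'$.

\medskip
\textit{Step 1.} We claim that, for every ball $B$ with closure in $\Omega$ and every $\eta>0$,
\begin{equation}\label{fugacity}
\int_Bf_n\ge e^{(c-3\eta)/\eps_n}\quad\text{for large }n .
\end{equation}
We may assume $3\eta<\lambda-\lambda'$. Choose a connected open set $O$ that contains $x$ and $B$ and is relatively compact in $\Omega$. Choose a closed ball $A\subset O$ around $x$ on which $V\ge c-\eta$. Then $\liminf\rho_n(A)>0$, and Lemma \ref{lem:poincare}(i) gives
\[
\rho_n(A)\le C\eps_n^{-2}e^{(\lambda'+3\eta-\lambda)/\eps_n}+Ce^{(2\eta-c)/\eps_n}\int_Bf_n .
\]
The first term on the right tends to zero, which proves \eqref{fugacity}. Since $\int_Bf_n\le e^{\sup_BV_n/\eps_n}$, shrinking $B$ to a point shows that $V\ge c$ on $\Omega$. This excludes alternative (a) of Definition \ref{def:depth}. It uses none of the three additional hypotheses.

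\medskip
\textit{Step 2.} Suppose that alternative (b) holds, so that $\Omega$ is unbounded and $\lambda'>-\gamma c$. Then $c+\lambda'>0$. Thus $\Omega$ contains the exterior of a ball if $d\ge2$, and a half-line if $d=1$. Given $\eta>0$, we find an open convex cone $\Gamma\subset\Omega$ on which $V_n\le\eta$ along a subsequence.

If $\nu$ is a probability measure, then $V_n\to V$ uniformly, and any cone in $\Omega$ far enough from the origin will do.

Let $d\ge2$. By Lemma \ref{lem:potential}(ii), a $2R$-separated subset of $\{V_n\ge\eta\}$ has at most $R$ points. Hence this set is covered by at most $R$ balls of radius $2R$. Along a subsequence, each center either stays bounded or tends to infinity in a limiting direction. Take a narrow cone around some other direction, with its vertex far out in that direction. It misses all these balls for large $n$.

Under (M) we have $\limsup_n\sup V_n\le0$, so any cone in $\Omega$ will do. Otherwise, translates of a subsequence would converge to a measure $\nu'$ with $\sup V_{\nu'}>0$. This supremum would be attained at a point of $\supp\nu'$. Every valley of that point is $\R^d$ and contains lower points, contrary to Step 1 applied to the translates.

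Now take a ball $B$ with closure in $\Gamma$. Comparing \eqref{fugacity} with Lemma \ref{lem:poincare}(ii) gives $c-3\eta\le\eta-\lambda/\gamma$. Since $\eta$ is arbitrary, $\lambda\le-\gamma c<\lambda'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:selection}}]
Define
\begin{equation}\label{good}
I_\eps=\big\{t\in[\eps,e^{\lambda/\eps}]:\ D(t)\le\eps^{-1}e^{-\lambda/\eps}\big\}.
\end{equation}
By Lemma \ref{lem:apriori}, its complement in $[0,e^{\lambda/\eps}]$ has measure at most $\eps+C_\lambda\eps e^{\lambda/\eps}$. On $I_\eps$, Proposition \ref{prop:static} applies with any exponent smaller than $\lambda$.
\end{proof}

\section{Lifetime of local minimizers}

Let $G$ be the group of isometries $x\mapsto Qx+y$ such that $W\circ Q=W$. It is a closed subgroup of the Euclidean group, and hence a Lie group. It acts on measures by push-forward and preserves $\W$, $\E$, $D_\eps$ and $\dbl$.

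\begin{definition}[isolated local minimizer]\label{def:stable}
A compactly supported admissible probability measure $\mu$ is an \emph{isolated local minimizer} if $H(\mu)>0$ and, for each $\lambda<H(\mu)$, there is $r>0$ with the following property. If an admissible probability measure $\nu$ gives each $\lambda$-valley of $\mu$ the same mass as $\mu$ does, and if $\dbl(\nu,\mu)<r$ and $\W(\nu)\le\W(\mu)$, then $\nu\in G\mu$.
\end{definition}

Thus $\mu$ competes only with nearby measures that move no mass from one valley to another. We define the lifetime of $\mu$ at precision $\delta$ by
\[
\tau_\eps(\delta)=\inf\{t\ge0:\ \dist(\rho_\eps(t),G\mu)\ge\delta\}.
\]

\begin{theorem}[Arrhenius law]\label{thm:lifetime}
Let $\mu$ be an isolated local minimizer, and suppose that $\rho_\eps(0)\to\mu$ narrowly. Then
\[
\lim_{\delta\to0}\,\liminf_{\eps\to0}\,\eps\log\tau_\eps(\delta)
=\lim_{\delta\to0}\,\limsup_{\eps\to0}\,\eps\log\tau_\eps(\delta)=H(\mu).
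\]
The upper bound holds for every compactly supported admissible probability measure $\mu$.
\end{theorem}

\begin{remark}\label{rem:ground}
Let $\Lambda>0$ and let $\mu$ be a ground state. The Euler--Lagrange conditions say that $V_\mu\ge-\Lambda$, with equality on $\supp\mu$. Hence the support is compact, and
\[
H(\mu)=\max\{\Lambda+h,\gamma\Lambda\},
\]
where $h\ge0$ is the infimum of the $s$ for which an unbounded component of $\{V_\mu<s\}$ meets $\supp\mu$. If the ground state is unique up to $G$, it is an isolated local minimizer.
\end{remark}

\begin{remark}
Proposition \ref{prop:dinfty} below shows that the theorem covers the strict $d_\infty$-local minimizers of \cite{BCLR,CDP}, provided that the minimum of $V_\mu$ in each valley is attained only on one component of the support. For example, let $d=1$ and $W(x)=x^4/4-x^2/2$ on $[-4,4]$. Take the two-spike state $\mu=m\delta_0+(1-m)\delta_1$ of \cite{FR,EK}, with $1/2<m<2/3$. Then $V_\mu'(x)=x(x-1)(x-2+3m)$ on $[-3,4]$ and $V_\mu(0)>V_\mu(1)$. Since $V_\mu''(0)$, $V_\mu''(1)$ and $W''(1)$ are positive, $\mu$ is a strict $d_\infty$-local minimizer up to translations. Its lifetime has the exponent
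\[
H(\mu)=V_\mu(2-3m)-V_\mu(0)=\tfrac14\,m(2-3m)^3 .
\]
\end{remark}

\begin{proof}[Proof of Theorem {\rm\ref{thm:lifetime}}]
Write $H=H(\mu)$ and $V=V_\mu$. Note that $\tau_\eps(\delta)$ is nondecreasing in $\delta$.

We begin with the upper bound. If it fails, there are $\lambda>H$, $\delta_n\to0$ and $\eps_n\to0$ with $\tau_{\eps_n}(\delta_n)>e^{\lambda/\eps_n}$. Pick $t_n$ in the set \eqref{good}. Suitable images of $\rho_{\eps_n}(t_n)$ under $G$ converge narrowly to $\mu$. Proposition \ref{prop:static} then gives $H\ge\lambda$, a contradiction.

For the lower bound, fix $0<\lambda_0<H$. We show that, if $\delta$ is small enough, it is impossible that $\tau:=\tau_\eps(\delta)\le e^{\lambda_0/\eps}$ along a sequence $\eps\to0$. Suppose that this happens. Note that $\tau>\eps$ for small $\eps$.

\medskip
\textit{Step 1.} We construct test functions on a band of regular values.

The function $V$ is smooth outside $\supp\mu$, and it takes finitely many values on $\supp\mu$ by \eqref{levels}. Let $Z$ consist of these values, the number $0$, and the critical values of $V$ outside $\supp\mu$. The set $Z$ is closed because $V$ vanishes at infinity, and it is null by Sard's theorem. We can therefore choose $\lambda>\lambda_0$ and $\kappa>0$ such that $\lambda+12\kappa<H$ and
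\[
[c+\lambda,\,c+\lambda+12\kappa]\cap Z=\emptyset\quad\text{for all }c\in V(\supp\mu).
\]
Let $\Omega_i$ be the $(\lambda+12\kappa)$-valleys, with bottom levels $c_i$, and fix $x_i\in\Omega_i\cap\supp\mu$. For $0\le s\le12\kappa$, set
\[
\Omega_i^s=\Omega_i\cap\{V<c_i+\lambda+s\}.
\]
The band $N_i=\{c_i+\lambda\le V\le c_i+\lambda+12\kappa\}$ is compact and disjoint from $\supp\mu$, and $\nabla V\neq0$ on it. The flow of $-\nabla V/|\nabla V|^2$ across the band shows that every $\Omega_i^s$ is connected.

Let $\zeta\ge0$ be a smooth function that vanishes outside $(0,11\kappa)$, equals $1$ on $[\kappa,10\kappa]$, and is nonincreasing on $[10\kappa,11\kappa]$. Put
\[
\Phi(v)=\frac1{z_\eps}\int_0^v\zeta(s)e^{s/(2\eps)}\,ds,\qquad
z_\eps=\int_0^\infty\zeta(s)e^{s/(2\eps)}\,ds\ge\eps e^{5\kappa/\eps}.
\]
Then $0\le\Phi\le1$, $\Phi'\ge0$, and
\begin{equation}\label{Phi}
\eps\Phi''\le\tfrac12\Phi'+Ce^{-9\kappa/(2\eps)}\mathbf 1_{[0,\kappa]} .
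\end{equation}
Define $\chi_i=\Phi(V-c_i-\lambda)$ on $\Omega_i$ and $\chi_i=1$ elsewhere. This function is smooth, vanishes on $\Omega_i^0$, and equals $1$ outside $\Omega_i^{11\kappa}$. Its gradient is supported in $N_i$.

\medskip
\textit{Step 2.} We pass to a slowly moving frame.

We write $\sigma$ for any quantity that is bounded, for small $\eps$ and uniformly in $t\in[\eps,\tau]$, by a function of $\delta$ that tends to zero with $\delta$. For such $t$ we have $\W(\rho_\eps(t))\ge\W(\mu)-\sigma$, and all but $\sigma$ of the mass lies in a ball of fixed radius. Use $\rho\log\rho\ge-1$ in that ball and Lemma \ref{lem:apriori} outside it. This gives $\eps\E(\rho_\eps(t))\ge-\sigma$. By \eqref{edi} and \eqref{start},
\begin{equation}\label{smallD}
\int_\eps^\tau D\le\sigma,\qquad
\dbl(\rho_\eps(t),\rho_\eps(s))\le\sigma\quad\text{if }s,t\in[\eps,\tau],\ |t-s|\le1 .
\end{equation}
For $t_j=\eps+j\le\tau$, choose $g_j\in G$ with $\dbl(\rho_\eps(t_j),g_j\mu)\le2\delta$ and $g_0=\mathrm{id}$. Then $g_j^{-1}g_{j+1}$ moves $\mu$ by at most $\sigma$. By compactness, it lies within $\sigma$ of the stabilizer of $\mu$. Multiplying the $g_j$ successively on the right by elements of the stabilizer, we may assume that $g_j^{-1}g_{j+1}=\exp\xi_j$, with $\xi_j$ in the Lie algebra of $G$ and $|\xi_j|\le\sigma$. Set $g_t=g_j\exp((t-t_j)\xi_j)$ on $[t_j,t_{j+1}]$, and keep $g_t$ constant after the last $t_j$.

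The density $\tilde\rho(t,x)=\rho_\eps(t,g_tx)$ satisfies $\dbl(\tilde\rho(t),\mu)\le\sigma$ and
\[
\partial_t\tilde\rho=\eps\Delta\tilde\rho+\nabla\cdot(b\tilde\rho),\qquad b=\nabla V_{\tilde\rho}+\xi_t ,
\]
where $\xi_t$ is an affine vector field with coefficients of size $\sigma$. By Lemma \ref{lem:potential}(i), for small $\delta$ we have
\begin{equation}\label{close}
\|V_{\tilde\rho}-V\|_\infty\le\kappa,\qquad b\cdot\nabla V\ge\tfrac34|\nabla V|^2\quad\text{on each }N_i .
\end{equation}

\medskip
\textit{Step 3.} We show that the valleys keep their masses.

Let $A_i$ be the compact set $\Omega_i\cap\{c_i+\lambda\le V\le c_i+\lambda+\kappa\}$. On $N_i$, the function $\Delta V$ is bounded and $|\nabla V|$ is bounded away from zero. Hence \eqref{Phi} and \eqref{close} give, for small $\eps$,
\[
\eps\Delta\chi_i-b\cdot\nabla\chi_i
=\big[\eps\Phi''|\nabla V|^2+\Phi'\,(\eps\Delta V-b\cdot\nabla V)\big]\mathbf 1_{\Omega_i\cap N_i}
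\le Ce^{-9\kappa/(2\eps)}\mathbf 1_{A_i}.
\]
Choose a bounded connected open set $O\subset\Omega_i^{2\kappa}$ containing $A_i$ and $x_i$. Choose a ball $B\subset O$ around $x_i$ on which $V\le c_i+\kappa$. Lemma \ref{lem:poincare}(i) and \eqref{close} give
\[
\tilde\rho(t)(A_i)\le C\eps^{-2}e^{4\kappa/\eps}D(t)+Ce^{(3\kappa-\lambda)/\eps}.
\]
Combining the last two inequalities, we obtain the key estimate
\begin{equation}\label{flux}
\frac d{dt}\int\chi_i\tilde\rho\,dx\le C\eps^{-2}e^{-\kappa/(2\eps)}D(t)+Ce^{-\lambda/\eps}.
\end{equation}
By \eqref{smallD} and $\tau\le e^{\lambda_0/\eps}$, the integral of the right-hand side over $[\eps,\tau]$ tends to zero as $\eps\to0$. Also $\tilde\rho(\eps)\to\mu$ narrowly. Therefore $\liminf\tilde\rho(\tau)(\Omega_i^{11\kappa})\ge\mu(\Omega_i)$. The valleys are disjoint and the numbers $\mu(\Omega_i)$ sum to $1$, so
\begin{equation}\label{masses}
\tilde\rho(\tau)(\Omega_i^{11\kappa})\to\mu(\Omega_i)\quad\text{for every }i .
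\end{equation}

\medskip
\textit{Step 4.} We reach a contradiction.

Let $\nu$ be a weak-$*$ limit point of $\tilde\rho(\tau)$. The closure of $\Omega_i^{11\kappa}$ lies in $\Omega_i$. By \eqref{masses}, $\nu$ is carried by the valleys, and the numbers $\theta_i=\mu(\Omega_i)-\nu(\Omega_i)$ are nonnegative and vanish for bounded valleys. Put $\theta=\sum_i\theta_i\le\sigma$. Apply Lemma \ref{lem:apriori} outside a large ball, and then let the ball grow. This gives $\liminf\eps\E(\tilde\rho(\tau))\ge-d\lambda\theta/2$. By \eqref{edi}, \eqref{start} and Lemma \ref{lem:potential}(iii),
\begin{equation}\label{limitenergy}
\W(\nu)\le\W(\mu)+\frac{d\lambda}2\theta+\frac\Lambda2\theta^2 .
\end{equation}

Suppose that $\theta>0$. Then $d=1$, we are in case (L), and $c_i+\lambda/2\le-6\kappa$ whenever $\theta_i>0$. The probability measure $\nu'=\nu+\sum_i\theta_i\delta_{x_i}$ gives each valley the same mass as $\mu$, and $\dbl(\nu',\mu)\le\sigma$. Since $V_\nu(x_i)\le c_i+\sigma$, we deduce from \eqref{limitenergy} that
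\[
\W(\nu')\le\W(\mu)+\sum_i\theta_i\Big(c_i+\frac\lambda2+\sigma\Big)<\W(\mu)
\]
for small $\delta$. This contradicts Definition \ref{def:stable}.

Hence $\theta=0$, and the convergence to $\nu$ is narrow. The measure $\nu$ gives each valley the same mass as $\mu$, lies within $\sigma$ of $\mu$, and satisfies $\W(\nu)\le\W(\mu)$. For small $\delta$, Definition \ref{def:stable} gives $\nu\in G\mu$. This is impossible, because $\dist(\tilde\rho(\tau),G\mu)=\delta$.
\end{proof}

We now relate Definition \ref{def:stable} to minimality in $d_\infty$.

\begin{proposition}\label{prop:dinfty}
Let $\mu$ be a compactly supported admissible probability measure with $H(\mu)>0$. Assume that there is $r_0>0$ such that $\W(\nu)>\W(\mu)$ whenever $d_\infty(\nu,\mu)<r_0$ and $\nu\notin G\mu$. Assume also that, in each $\lambda$-valley with $\lambda<H(\mu)$, the minimum points of $V_\mu$ form a connected subset of $\supp\mu$. Then $\mu$ is an isolated local minimizer.
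\end{proposition}
\begin{proof}
Fix $\lambda<H(\mu)$, with valleys $\Omega_i$, and let $S_i=\Omega_i\cap\supp\mu$. Let $\nu_n\to\mu$ narrowly be admissible probability measures with $\nu_n(\Omega_i)=\mu(\Omega_i)$ and $\W(\nu_n)\le\W(\mu)$. We must show that $\nu_n\in G\mu$ for large $n$.

Take $r<r_0/8$ so small that the $r$-neighborhood $S_i^r$ of $S_i$ lies in $\Omega_i$. There is $\eta>0$ with $V_\mu\ge c_i+\eta$ on $\Omega_i\setminus S_i^r$. For each $i$, remove the part of $\nu_n$ in $\Omega_i\setminus S_i^r$ and replace it by a multiple of $\mu|_{S_i}$ of the same mass. Call the result $\nu_n'$, and let $\theta_n\to0$ be the total mass moved. Both $V_{\nu_n}$ and $V_{\nu_n'}$ tend to $V_\mu$ uniformly. So, for large $n$,
\[
\W(\nu_n')-\W(\nu_n)=\frac12\int(V_{\nu_n}+V_{\nu_n'})\,d(\nu_n'-\nu_n)\le-\frac\eta2\theta_n .
\]
It now suffices to prove $d_\infty(\nu_n',\mu)\le8r$, since this forces $\theta_n=0$ and $\nu_n\in G\mu$.

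Let $\{z_l\}$ be a maximal $r$-separated subset of $S_i$. Take a continuous partition of unity $\{\varphi_l\}$ on $\overline{S_i^r}$, with $\varphi_l$ supported in $B_{3r}(z_l)$ and $\varphi_l(z_l)>0$. Replacing a measure $\alpha$ on $S_i^r$ by $\sum_l(\int\varphi_l\,d\alpha)\delta_{z_l}$ moves it by at most $3r$ in $d_\infty$. The weights obtained from $\mu$ are positive. Those obtained from $\nu_n'$ converge to them and have the same sum. Since $S_i$ is connected, so is the graph joining the points $z_l$ at distance at most $2r$. For large $n$, the differences of the weights can thus be corrected along a spanning tree, with no mass crossing more than one edge. This gives the bound $3r+2r+3r$.
\end{proof}

\section{Evaporation of arbitrary data}

Let $\mathcal K_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/(4s)}$ be the heat kernel.

\begin{theorem}[evaporation]\label{thm:evaporation}
Suppose that $d\ge2$ or that {\rm(M)} holds. For every $\lambda>H^*$,
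\begin{equation}\label{heat}
\lim_{\eps\to0}\ \sup_{t\ge e^{\lambda/\eps}}\|\rho_\eps(t)-\mathcal K_{\eps t}\|_{L^1}=0 .
\end{equation}
\end{theorem}
\begin{proof}
Fix $H^*<\lambda_1<\lambda$, and pick $t_\eps$ in the set \eqref{good} associated with $\lambda_1$.

\medskip
\textit{Step 1.} We show that $\rho_\eps(t_\eps)$ is exponentially dilute.

By Theorem \ref{thm:selection}, all weak-$*$ limit points of its translates vanish. By Lemma \ref{lem:potential}(ii), $\|V_{\rho_\eps(t_\eps)}\|_\infty\to0$. Apply Lemma \ref{lem:poincare}(ii) to a half-space containing $B_1(y)$, with $M=o(1)$ and the exponent $9\lambda_1/10$. For small $\eps$ this gives
\[
\sup_y\rho_\eps(t_\eps)(B_1(y))\le e^{-\lambda_1/(3\eps)} .
\]
Set $t_1=t_\eps+\eps$. By \eqref{smoothing}, $\|\rho_\eps(t)\|_\infty\le\beta:=C\eps^{-d}e^{-\lambda_1/(3\eps)}$ on $[t_1,t_1+\eps]$.

\medskip
\textit{Step 2.} We show that the solution stays dilute, by a small-data estimate of the kind used in \cite{CCS}.

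Since $\nabla V_\rho=W*\nabla\rho$,
\[
\frac12\frac d{dt}\|\rho_\eps\|_2^2\le-\big(\eps-\|W\|_1\|\rho_\eps\|_\infty\big)\|\nabla\rho_\eps\|_2^2 .
\]
As long as $\|W\|_1\|\rho_\eps\|_\infty\le\eps/2$ on $[t_1,t]$, we therefore have
\begin{equation}\label{L2}
\|\rho_\eps(t)\|_2^2+\eps\int_{t_1}^t\|\nabla\rho_\eps\|_2^2\le\|\rho_\eps(t_1)\|_2^2\le\beta .
\end{equation}
By \eqref{smoothing}, it follows that $\|\rho_\eps\|_\infty\le C\eps^{-d/2}\beta^{1/2}$ on $[t_1+\eps,t+\eps]$. This bound is $o(\eps)$. Hence the condition, and with it \eqref{L2}, holds for all $t\ge t_1$.

\medskip
\textit{Step 3.} We compare the solution with $u(t)=\mathcal K_{\eps(t-t_1)}*\rho_\eps(t_1)$.

By Girsanov's theorem, the relative entropy of $\rho_\eps(t)$ with respect to $u(t)$ is at most $\frac1{4\eps}\int_{t_1}^t\int|\nabla V_{\rho_\eps}|^2\rho_\eps$. Pinsker's inequality and Step 2 then give
\[
\|\rho_\eps(t)-u(t)\|_1^2\le\frac{\|W\|_1^2}{2\eps}\,\sup_{s\ge t_1}\|\rho_\eps(s)\|_\infty\int_{t_1}^t\|\nabla\rho_\eps\|_2^2\le\frac{C\beta}\eps\to0 .
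\]
Finally, $\mathcal K_{\eps t}=\mathcal K_{\eps(t-t_1)}*\mathcal K_{\eps t_1}$ and $\|\nabla\mathcal K_s\|_1\le Cs^{-1/2}$. By Lemma \ref{lem:apriori}, for $t\ge e^{\lambda/\eps}$,
\[
\|u(t)-\mathcal K_{\eps t}\|_1\le C\,\frac{\sqrt{M_2(t_1)}+\sqrt{\eps t_1}}{\sqrt{\eps(t-t_1)}}\le C\eps^{-1/2}e^{(\lambda_1-\lambda)/(2\eps)}\to0 .\qedhere
\]
\end{proof}

\section{Sharp lifetime of ground states}

\begin{theorem}[transition from ground states to the heat kernel]\label{thm:ground}
Suppose that $\Lambda>0$.
\begin{itemize}
\item[(i)] If $\W(\rho_\eps(0))\to-\Lambda/2$, then for every $\lambda<\gamma\Lambda$,
\[
\lim_{\eps\to0}\ \sup_{0\le t\le e^{\lambda/\eps}}\dist(\rho_\eps(t),\mathcal G)=0 .
\]
\item[(ii)] If {\rm(M)} holds, then \eqref{heat} holds for every $\lambda>\gamma\Lambda$, whatever the initial energy.
\end{itemize}
\end{theorem}

\begin{remark}
Let $0<\ell<1$ and $C>0$. The Morse potential $Ce^{-|x|/\ell}-e^{-|x|}$ satisfies (L), and $\Lambda>0$ if $C\ell^d<1$. It satisfies (M) if $C\le1$, and for every $C$ if $d=1$.

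Let $Y_a$ be the Green function of $-\Delta+a^2$. For $d\ge2$ and $C>1$, the quasi-Morse potential $W=CY_{1/\ell}-Y_1$ of \cite{CMP} satisfies (N), and $\Lambda>0$ if $C\ell^2<1$. It satisfies (M), because $\Delta W\ge W$ away from the origin. In case (N) the hypothesis of (i) requires a bounded ground state; see \cite{CDM} for boundedness results.
\end{remark}

\begin{remark}
Without (M), the exponent can be larger than $\gamma\Lambda$. Let $d\ge2$, and let the ground state $\mu$ be unique up to $G$. By Theorems \ref{thm:lifetime} and \ref{thm:evaporation}, it is lost at the exponent $H(\mu)=\Lambda+h$, and evaporation is complete at the latest at the exponent $H^*$. The two agree, for instance, if $W$ is radial and Lipschitz with a strict global minimum at $0$. In that case $\mu=\delta_0$, and $H(\mu)=H^*=\sup W-W(0)$ by Lemma \ref{lem:Hstar}. We do not claim that they agree in general.
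\end{remark}

\begin{proof}[Proof of Theorem {\rm\ref{thm:ground}}]
Part (ii) follows from Theorem \ref{thm:evaporation} and Lemma \ref{lem:Hstar}. We prove (i), with $\lambda>0$. All errors $o(1)$ below are uniform in $t\in[\eps,e^{\lambda/\eps}]$.

\medskip
\textit{Step 1.} We find an almost monotone functional that limits the entropy gained by escaped mass.

For $a\ge0$, set
\[
U_a(r)=\int_0^r\log(s+a)\,ds,\qquad \mathcal F_a(\rho)=\W(\rho)+\eps\int U_a(\rho)\,dx .
\]
Shifted entropies of this kind have been used for the Keller--Segel system \cite{Nagai}. Let $a>0$ and $\psi=\eps\log(\rho_\eps+a)+V_{\rho_\eps}$. Equation \eqref{flow} reads $\partial_t\rho_\eps=\nabla\cdot((\rho_\eps+a)\nabla\psi-a\nabla V_{\rho_\eps})$. Therefore
\[
\frac d{dt}\mathcal F_a(\rho_\eps)=-\int(\rho_\eps+a)|\nabla\psi|^2+a\int\nabla V_{\rho_\eps}\cdot\nabla\psi\le\frac a4\|\nabla V_{\rho_\eps}\|_2^2\le\frac{aL^2}4 .
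\]
For $a=0$, the functional $\mathcal F_0=E_\eps-\eps$ is nonincreasing.

If $d\ge2$, fix $\lambda_1\in(\lambda,\Lambda)$ and take $a=e^{-\lambda_1/\eps}$. If $d=1$, set $\lambda_1=\lambda/2<\Lambda$ and take $a=0$. In both cases, the bound $\|\rho_\eps(\eps)\|_\infty\le C\eps^{-d}$ gives
\begin{equation}\label{Fupper}
\mathcal F_a(\rho_\eps(t))\le-\frac\Lambda2+o(1).
\end{equation}

\medskip
\textit{Step 2.} We bound this functional from below.

Write $\rho_\eps=(\rho_\eps-\eps)_++u$, where $u=\min\{\rho_\eps,\eps\}$, and put $m(t)=1-\int u$. Since $\|W*u\|_\infty\le\eps\|W\|_1$,
\begin{equation}\label{Wlower}
\W(\rho_\eps(t))\ge-\frac\Lambda2m(t)^2-C\eps .
\end{equation}
We also have $U_a(\rho_\eps)\ge U_a(u)+(\rho_\eps-\eps)_+\log\eps$. Use $U_a(u)\ge u\log a$ if $d\ge2$, and Lemma \ref{lem:apriori} if $d=1$. In both cases,
\[
\eps\int U_a(\rho_\eps(t))\ge-\lambda_1(1-m(t))-o(1).
\]
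Together with \eqref{Fupper}, this yields
\begin{equation}\label{Wupper}
\W(\rho_\eps(t))\le-\frac\Lambda2+\lambda_1(1-m(t))+o(1).
\end{equation}

\medskip
\textit{Step 3.} We conclude by continuity.

By \eqref{Wlower} and \eqref{Wupper},
\[
(1-m(t))\Big(\frac\Lambda2(1+m(t))-\lambda_1\Big)\le o(1).
\]
By Lemma \ref{lem:compact}, the measures $\rho_\eps(\eps)$ are tight up to translations as $\eps\to0$. Hence $m(\eps)\to1$. The function $m$ is continuous, and the second factor is bounded away from zero for $m$ near $1$ because $\lambda_1<\Lambda$. It follows that $m(t)\to1$ uniformly. Then \eqref{Wupper} gives $\W(\rho_\eps(t))\to-\Lambda/2$ uniformly. The same holds for $t\le\eps$, and Lemma \ref{lem:compact} completes the proof.
\end{proof}

For attractive potentials, no preparation of the data is needed.

\begin{corollary}[life of a droplet]\label{cor:attractive}
Let $W(x)=w(|x|)$ satisfy {\rm(L)}, with $w'>0$ on $(0,\infty)$. Then $\Lambda=-w(0)$, and the following hold for arbitrary initial data with bounded second moments. If $0<\lambda<\gamma\Lambda$, then
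\[
\lim_{\eps\to0}\ \sup_{1/\eps\le t\le e^{\lambda/\eps}}\ \inf_{y\in\R^d}\dbl(\rho_\eps(t),\delta_y)=0 .
\]
If $\lambda>\gamma\Lambda$, then \eqref{heat} holds.
\end{corollary}
\begin{proof}
Here $W<0$, so (M) holds, and the ground states are the Dirac masses. We have
\[
M_2'(t)=2d\eps-\iint|x-y|\,w'(|x-y|)\,d\rho_\eps(x)\,d\rho_\eps(y).
\]
Thus $M_2$ is bounded on $[0,1/\eps]$, and the double integral is at most $C\eps$ at some time $t_\eps\le1/\eps$. The measures $\rho_\eps(t_\eps)$ are tight. By lower semicontinuity, each of their limit points is a Dirac mass. Hence $\W(\rho_\eps(t_\eps))\to-\Lambda/2$. Theorem \ref{thm:ground}(i), applied from time $t_\eps$, gives the first claim. The second is Theorem \ref{thm:ground}(ii).
\end{proof}

\end{document}
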